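# A polygon and two cones: the girth of oriented 3-graphs and 3-tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leader and Tan proved that the largest possible girth of an oriented 3-graph on $n$ vertices is $(\frac12+o(1))n^2$. We give a proof without induction: we write down one cyclically symmetric 3-graph and inspect five kinds of pairs. We then show that the same 3-graph extends to a 3-tournament with no further cycle. This raises the lower bound for 3-tournaments from $(\frac13+o(1))n^2$ to the optimal $(\frac12+o(1))n^2$, and disproves two conjectures of Leader and Tan.

## 1. Introduction

An *oriented 3-graph* is a family of triples, each given one of its two cyclic orientations. It is a *3-tournament* if every triple of vertices is present. We write $[a,b,c]$ for the triple with arcs $a\to b\to c\to a$. Take one basis vector $e_{ab}=-e_{ba}$ for each pair of vertices, and put
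$$\partial[a,b,c]=e_{ab}+e_{bc}+e_{ca}.$$
A real weighting $(\alpha_\tau)$ of the triples is *balanced* if $\sum_\tau\alpha_\tau\,\partial\tau=0$, that is, if every pair receives the same weight in both directions.

A *cycle* is the support of a nonzero, nonnegative balanced weighting. The *girth* is the least number of triples in a cycle. We call an oriented 3-graph a *single cycle* if its balanced weightings are exactly the multiples of one strictly positive weighting. Its girth is then its number of triples.

Let $g(n)$ be the largest girth of an oriented 3-graph on $n$ vertices that contains a cycle. Let $f(n)\le g(n)$ be the same maximum over 3-tournaments.

### Previous results

The notion of cycle is due to Linial and Morgenstern [2]. The main theorem of Leader and Tan [1] is
$$g(n)=\left(\tfrac12+o(1)\right)n^2.$$
The upper bound $g(n)\le\binom{n-1}{2}+1$ is easy linear algebra. For the lower bound they repeatedly attach modified projective planes along a growing system of triples.

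The strongest result, and the simplest earlier proof I know, is due to Mathew, Newman, Rabinovich and Rajendraprasad [5]; see also their earlier paper [4]. They show that for $n\ge6$ every nonzero rational 1-cycle on $n$ vertices is the boundary of a 2-chain whose support consists of $\binom{n-1}2$ triples with independent boundaries. Applied to the boundary of a triangle, this gives $g(n)=\binom{n-1}2+1$. Their proof is a recursion on the dimension and the number of vertices. It removes a vertex, fills its link by a spanning tree with no zero weights, chooses this tree so that the residual 1-cycle is nonzero, and continues. The exact value also uses a case analysis for $n\le 6$.

For tournaments, Leader and Tan proved
$$f(n)\ge \tfrac13n(n-1)\qquad\text{for } n\ge4,\quad n\equiv0,3,4,7\pmod{12},\tag{1}$$
using the triangular embeddings of complete graphs from the Ringel–Youngs map colour theorem. They conjectured that equality holds in (1), and that $f(n)=(\frac13+o(1))n^2$ [1, Conjectures 2.6 and 2.8 of the arXiv version]. I know of no later improvement of (1).

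### What is new

**Theorem 1.** *For every odd $m\ge3$, the oriented 3-graph $G_m$ defined in Section 2 is a single cycle with $2m+2$ vertices and $2m^2$ triples. Consequently, for all $n\ge8$,*
$$\tfrac12(n-5)^2\le g(n)\le\binom{n-1}{2}+1.$$

This contains the main theorem of [1]. What is new is the construction and its proof, which use no recursion, no choices and no auxiliary lemma. Section 2 is the whole argument.

The next theorem is, to my knowledge, new as a statement as well.

**Theorem 2.** *Let $m\ge5$ be coprime to $6$, and let $n\ge2m+2$. There is a 3-tournament on $n$ vertices whose only cycle is $G_m$. Consequently $f(n)=\frac12n^2-O(n)$.*

Thus both conjectures are false. For example, $m=5$ gives $f(12)\ge50$, whereas the conjectured value is $44$. Choosing $m\sim n\sqrt{c/2}$ gives 3-tournaments of girth $(c+o(1))n^2$ for any $0<c\le\frac12$. The case $c=\frac13$ is the asymptotic tournament result of [1], now obtained without the map colour theorem.

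The two appendices are not needed for either theorem. Appendix A recovers (1) for every admissible $n$, with strict inequality whenever $n\ge12$. Appendix B gives a short proof of the exact value of $g(n)$ from [5].

Coning over a graph is a standard device, and is also the basic operation in [4, 5]. Orienting triples by the sign of a coboundary comes from [2]. Linial, Newman, Peled and Rabinovich [3] used an explicit coboundary to show that a different, acyclic, family of triples spans no further triple. Section 3 uses the same kind of certificate.

## 2. Proof of Theorem 1

**The construction.** The vertices are the elements of $\mathbb Z_{2m}$, viewed as a regular polygon, and two further vertices $u$ and $w$. For each $z\in\mathbb Z_{2m}$, the *fan* $F_z$ joins $z$ to the path $u,\,z+2,\,z+3,\,\dots,\,z+m$. It consists of the $m-1$ triples
$$[z,u,z+2],\quad[z,z+2,z+3],\quad\dots,\quad[z,z+m-1,z+m].$$
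The *wheel* consists of the $2m$ triples $[w,z+1,z]$. Let $G_m$ be the union of the fans and the wheel.

No 3-set is listed twice. This is clear for those containing $u$ or $w$. Any other triple of $F_z$ contains exactly one side of the polygon, and $z$ is the vertex opposite that side. So $G_m$ has $2m(m-1)+2m=2m^2$ triples.

**Its balanced weightings.** Five kinds of pairs occur in these triples. A pair of any of the first four kinds lies in exactly two triples, which traverse it in opposite directions. Balance at such a pair says that these two triples have equal weight.

1. A diagonal $\{z,z+d\}$ with $2\le d<m$ lies in two consecutive triples of $F_z$. These pairs say that $F_z$ has a constant weight $a_z$.
2. The pair $\{u,z\}$ lies in the first triples of $F_z$ and $F_{z-2}$. It says that $a_z=a_{z-2}$.
3. A diameter $\{z,z+m\}$ lies in the last triples of $F_z$ and $F_{z+m}$. It says that $a_z=a_{z+m}$. As $m$ is odd, $2$ and $m$ generate $\mathbb Z_{2m}$, so all the $a_z$ have a common value $a$.
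4. The pair $\{w,z\}$ lies in two consecutive triples of the wheel. These pairs say that the wheel has a constant weight $b$.
5. A side $z\to z+1$ is traversed forwards by the $m-2$ fans $F_{z-d}$ with $2\le d<m$, and backwards by the wheel. It says that $b=(m-2)a$.

So the balanced weightings are exactly the multiples of the one with weight $1$ on the fans and weight $m-2>0$ on the wheel. Hence $G_m$ is a single cycle.

Given $n\ge8$, take the largest odd $m$ with $2m+2\le n$, and add isolated vertices. Then $2m\ge n-5$, so $g(n)\ge2m^2\ge\frac12(n-5)^2$.

**The upper bound** (essentially as in [1]). Fix a vertex $o$. For a triple avoiding $o$,
$$\partial[a,b,c]=\partial[o,a,b]+\partial[o,b,c]+\partial[o,c,a].$$
So the vectors $\partial\tau$ span a space of dimension at most $\binom{n-1}2$. If there is a cycle, then $0$ lies in their convex hull. By Carathéodory's theorem, $0$ is a convex combination of at most $\binom{n-1}2+1$ of them. The support of this combination is a cycle. ∎

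## 3. Proof of Theorem 2

Let $\varphi(a,b)=-\varphi(b,a)$ be a function on ordered pairs of distinct vertices, with values in a real vector space. Put
$$\Phi[a,b,c]=\varphi(a,b)+\varphi(b,c)+\varphi(c,a).$$

**Lemma 3.** *Let $G$ be a single cycle on $k$ vertices, and suppose that $\Phi$ vanishes exactly on the 3-sets of $G$. Then for every $n\ge k$ there is a 3-tournament on $n$ vertices whose only cycle is $G$.*

*Proof.* Choose a real linear functional $\ell$ that vanishes on none of the finitely many nonzero values of $\Phi$. Orient each 3-set outside $G$ so that $\ell(\Phi(\tau))>0$. Since $\Phi(\tau)$ is a linear function of $\partial\tau$, every balanced weighting satisfies
$$\sum_\tau\alpha_\tau\,\ell(\Phi(\tau))=0.$$
A nonnegative balanced weighting therefore vanishes outside $G$. This settles $n=k$.

To add a vertex $v$, order the old vertices linearly and add $[v,x,y]$ for all $x<y$. Suppose a cycle uses some of these triples, and let $x$ be the least old vertex in any of those used. Then the cycle traverses $\{v,x\}$ only in the direction $v\to x$, which is impossible. ∎

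It remains to find such a $\varphi$ for $G_m$. Let $\zeta=e^{\pi i/m}$. Set $\varphi=0$ on the sides of the polygon and on all pairs containing $w$. On the remaining pairs set
$$\varphi(z,z+d)=\zeta^z\quad(2\le d\le m),\qquad\qquad \varphi(u,z)=\frac{\zeta^z}{\zeta^2-1},$$
and extend by antisymmetry. This is consistent on diameters because $\zeta^{z+m}=-\zeta^z$. We check that $\Phi$ vanishes exactly on $G_m$.

**(a) Triples containing $w$.** We have $\Phi[w,x,y]=\varphi(x,y)$. This vanishes exactly when $\{x,y\}$ is a side, which gives the wheel.

**(b) Triples containing $u$ but not $w$.** Such a triple is $\{z,u,z+d\}$ with $1\le d\le m$, and
$$\Phi[z,u,z+d]=\zeta^z\,\frac{\zeta^d-1}{\zeta^2-1}-\varphi(z,z+d).$$
This is nonzero for $d=1$. For $d\ge2$ it vanishes exactly when $\zeta^d=\zeta^2$, that is, when $d=2$. This gives the first triple of each fan.

**(c) Triples of the polygon containing a side.** We have $\Phi[z,x,x+1]=\varphi(z,x)-\varphi(z,x+1)$. For $x=z+1,\dots,z+2m-1$, the values $\varphi(z,x)$ are
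$$0,\ \ \underbrace{\zeta^z,\ \dots,\ \zeta^z}_{x=z+2,\,\dots,\,z+m},\ \ \zeta^{z+1},\ \zeta^{z+2},\ \dots,\ \zeta^{z+m-2},\ \ 0.$$
Consecutive values agree exactly within the marked block. This gives the remaining triples of the fans.

**(d) Triples of the polygon containing no side.** Here $\Phi$ is a sum of three $2m$-th roots of unity. Three complex numbers of modulus $1$ have sum zero only if they are equally spaced on the circle. For $2m$-th roots of unity this would require $3\mid m$. So $\Phi\ne0$.

Lemma 3 now gives the tournament. For $n\ge12$ we can choose $m\ge 5$ coprime to $6$ with $n-9\le2m\le n-2$. Therefore
$$\tfrac12(n-9)^2\le f(n)\le g(n)\le\binom{n-1}2+1.\qquad∎$$

## Appendix A. Tournaments for every $m\ge5$

**Proposition 4.** *Let $m\ge5$. There is a 3-tournament of girth $2m^2$ on $n$ vertices whenever $n\ge2m+2$ for odd $m$, or $n\ge2m+3$ for even $m$.*

*Proof.* We make two adjustments to the argument above.

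*If $m$ is even,* add one new vertex $v$, and replace the last triple of each $F_z$ by $[z,z+m-1,v]$. In step 3 of Section 2, the pairs $\{v,z\}$ take the place of the diameters. They give $a_z=a_{z-(m-1)}$. Since $m-1$ is odd, we again have a single cycle with $2m^2$ triples.

Keep the formulas for $\varphi$ on the old pairs that still lie in a triple, and put $\varphi(v,z)=\zeta^z/(\zeta^{m-1}-1)$. The pairs that lie in no triple are the diameters and the pairs within $\{u,v,w\}$. Give them generic values, so that $\Phi\ne0$ on every 3-set containing one of them. For $1\le d<m$, the computation in (b) shows that $\Phi[z,v,z+d]=0$ exactly when $d=m-1$. All remaining 3-sets are covered by (a)–(d).

*If $3\mid m$,* only case (d) can produce unwanted zeros. Define $\varphi'$ in the same way as $\varphi$, with $\zeta^3$ in place of $\zeta$. This is legitimate because $(\zeta^3)^m=-1$ and, for $m\ge5$, the denominators $\zeta^6-1$ and $\zeta^{3(m-1)}-1=-\zeta^{-3}-1$ are nonzero. The same identities show that $\Phi'$ vanishes on our single cycle.

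In case (d), the three terms of $\Phi'$ are the cubes of the three terms of $\Phi$. If $\Phi=0$, those terms are equally spaced, so their cubes are equal and $\Phi'\ne0$. Now apply Lemma 3 to the $\mathbb C^2$-valued function $(\varphi,\varphi')$. ∎

It follows that $f(n)\ge\frac12(n-4)^2$ for all $n\ge12$. More precisely, for $n\ge 12$,
$$f(n)\ge\tfrac12(n-2)^2\ \text{ if } n\equiv0\pmod 4,\qquad f(n)\ge\tfrac12(n-3)^2\ \text{ if } n\equiv3\pmod 4.$$
The first bound exceeds $\frac13n(n-1)$ for $n\ge12$, and the second does so for $n\ge15$. So (1) is strict for every admissible $n\ge12$.

The two remaining cases of (1) are immediate.

- For $n=4$, take the oriented boundary of a tetrahedron.
- For $n=7$, take Möbius's torus on $\mathbb Z_7$, with triples $A_z=[z,z+1,z+3]$ and $B_z=[z,z+3,z+2]$. Each pair is traversed once in each direction, and $A_z$ shares a pair with each of $B_z$ and $B_{z+1}$. So these $14$ triples form a single cycle. Put $\varphi(z,z+d)=1,1,2$ for $d=1,2,3$. Then $\Phi$ vanishes on the torus. The other $21$ triples are $[z,z+d,z+2d]$ with $d=1,2,3$, where $\Phi=1,4,5$ respectively. Lemma 3 applies.

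## Appendix B. The exact value of $g(n)$

**Proposition 5** ([5])**.** *For $n=4$ and all $n\ge6$, we have $g(n)=\binom{n-1}2+1$.*

*Proof.* We construct single cycles of this size. For a directed path $P$, let $e(P)$ be the sum of $e_{xy}$ over its arcs. Let $P$ and $Q$ be directed Hamiltonian paths from $s$ to $t$ on the same $n$ vertices. With two new vertices $u,v$, let $D(P,Q)$ consist of the $2n$ triples
$$[u,x,y]\ \ (x\to y\text{ in }P),\qquad[v,y,x]\ \ (x\to y\text{ in }Q),\qquad[u,t,v],\qquad[u,v,s].$$
The triples through $u$ form a wheel, as do those through $v$, and the two wheels overlap. So balance at the pairs meeting $\{u,v\}$ says exactly that all $2n$ triples have the same weight. Their boundaries sum to $e(P)-e(Q)$.

*From $n$ to $n+2$.* A single cycle $G$ on $n$ vertices contains two triples $[a,b,c]$ and $[d,c,b]$ with $a\ne d$. Take $P=(a,b,c,d,\dots)$ and $Q=(a,c,b,d,\dots)$, with the same continuation through the other vertices. Then
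$$e(P)-e(Q)=\partial[a,b,c]-\partial[d,c,b].$$
Replace $[a,b,c]$ by $D(P,Q)$. Balanced weightings before and after the replacement correspond bijectively: weights $\alpha$ on $[a,b,c]$ and $\beta$ on $[d,c,b]$ become $\alpha$ on $D(P,Q)$ and $\alpha+\beta$ on $[d,c,b]$, with all other weights unchanged. So the result is a single cycle. Its size has grown by $2n-1=\binom{n+1}2-\binom{n-1}2$.

*Starting values.* For $n=4$, take the tetrahedron. For $n=7$, take $D(P,Q)$ with $P=(1,4,3,2,5)$ and $Q=(1,2,3,4,5)$, together with
$$[5,2,1],\quad[5,1,3],\quad[5,3,4],\quad[1,2,3],\quad[1,2,4],\quad[2,3,4].$$
The boundaries of these six triples sum to $e(Q)-e(P)$. They are independent, because each triple contains a pair lying in no later one, namely $25,15,35,13,14,24$ respectively. So the balanced weightings are exactly the constant ones, and we have a single cycle with $16=\binom62+1$ triples. ∎
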